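\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pbm}{Problem}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\li}{\operatorname{Li}_2}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sg}{\mathfrak{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\mathsf{T}}

\title{A volume formula for truncated hyperbolic simplices\\ of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A truncated simplex is what remains of a projective simplex in hyperbolic $n$-space after its
outlying vertices have been cut off by their polar hyperplanes. Ushijima proved that the
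Murakami--Yano formula gives its volume when $n=3$ and the truncating planes do not cross.
We remove both restrictions. For every $n$, and however the truncating hyperplanes meet one
another, the volume is given by one explicit symmetric expression in the Gram matrix, made of
multiple polylogarithms with prescribed branches. For $n=3$ it equals the sixteen-term expression
of Murakami and Yano written with the Bloch--Wigner function. We assume only that no truncating
hyperplane reaches the opposite facet. We show that this cannot be omitted, and we describe what
happens without it. The two main tools are an inclusion--exclusion identity for truncated simplices
and a difference equation which evaluates the iterated integrals arising from Schl\"afli's formula.
\end{abstract}

{\small\noindent
{\bf Keywords:} hyperbolic simplex, polar truncation, Gram matrix, volume formula, polylogarithm.\\
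{\bf 2020 Mathematics Subject Classification:} Primary 52A38; secondary 51M10, 33B30.}

\section{Introduction}

The volume of a hyperbolic simplex is determined by its dihedral angles, and it is an old problem
to write this function down. In dimension three Lobachevsky solved it for orthoschemes.
General tetrahedra were treated by Y.~Cho and H.~Kim \cite{ck1}, and a symmetric formula was found
by J.~Murakami and M.~Yano \cite{my}. A.~Ushijima \cite[Theorem~1.1]{us} proved that the latter
remains true when some vertices lie beyond the sphere at infinity and are cut off by their polar
planes, provided that the truncation is \emph{mild}, that is, these planes do not cross.
He asked for a formula without this proviso \cite[Problem~1]{us}.

Several cases of that problem are known. R.~Kellerhals \cite{ke} had already computed the volume of
Lambert cubes. A.~Kolpakov and J.~Murakami \cite{km} treated the prism which arises when two vertices
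are truncated and the two planes cross. G.~Belletti and T.~Yang \cite{by1} treated all crossing
patterns of four truncating planes. In \cite{km} and \cite{by1} the Murakami--Yano function gives
the volume only after a correction for each crossing. In \cite{by2} a signed volume is computed for
all Lorentzian Gram matrices of six real angles.

In higher dimensions D.~Rudenko \cite{ru}, building on work of Coxeter and B\"ohm, expressed the
volume of an odd-dimensional orthoscheme as the real period of a sum of multiple polylogarithms.
L.~Ren, M.~Spradlin, C.~Vergu and A.~Volovich \cite{rsvv} deduced a formula for simplices with finite
or ideal vertices. C.~Duhr and P.~Mork \cite{dm} gave a symmetric version and discussed its analytic
continuation for Feynman integrals. Since every polytope can be dissected into orthoschemes, it is
known that its volume can be written with multiple polylogarithms. What is asked for in \cite{us},
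however, is a single expression in the Gram matrix of the simplex, which does not depend on the shape
produced by the truncation. We know of no such formula for truncated simplices in general dimension.

In this paper we give one for all dimensions and all crossing patterns (Theorem~\ref{thm:main}).
In dimension three we bring it to the form of Murakami and Yano, with no correction terms
(Theorem~\ref{thm:three}). This contains Ushijima's theorem and answers his Problem~1.

There are two steps. The first is geometric: the indicator function of a truncated simplex is an
alternating sum of indicator functions of simplicial cones, each of which is an orthogonal product
(Theorem~\ref{thm:ie}). These cones leave hyperbolic space, so we measure them by a complex volume.
The idea of such a volume is due to Cho and Kim \cite{ck2}; see also Aomoto \cite{ao}.
The second step is a closed formula for the complex volume (Theorem~\ref{thm:closed}).
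Its outer sum corresponds to the dissection used in \cite{dd,dm}, and its inner sum is a variant of
Rudenko's quadrangulation formula. We prove this variant by an elementary difference equation.
It is an exact identity between holomorphic functions, involving neither real periods nor products of
lower weight, and this is why it survives the passage of vertices through infinity.

\subsubsection*{Volume formula for truncated hyperbolic simplices}

Let $I=\{1,\dots,n+1\}$, and let $(u_i)_{i\in I}$ be a basis of the Lorentzian space
$\mathbb{E}^{1,n}$. We regard the $u_i$ as the outward normals of a projective simplex, with
\emph{Gram matrix} $G=(g_{ij})=(\ip{u_i}{u_j})$. Its vertices $v_i$ are defined by
$\ip{v_i}{u_j}=-\delta_{ij}$, and their Gram matrix is $H=G^{-1}$. Put
\[
\widehat T=\{x \mid \ip{x}{u_i}\le 0 \text{ and } \ip{x}{v_i}\le 0 \text{ for all } i\in I\}.
\]
Since
\begin{equation}\label{eq:norm}
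\ip{x}{x}=-\sum_{i\in I}\ip{x}{u_i}\ip{x}{v_i},
\end{equation}
this cone lies in one half of the solid light cone. Changing the signs of all the $u_i$ if necessary,
we assume that it is the upper half, and we call $T=\widehat T\cap\HH^n$ a \emph{truncated simplex}.
We call $T$ \emph{proper} if $\widehat T$ has interior points and no nonzero $x\in\widehat T$ satisfies
$\ip{x}{u_i}=\ip{x}{v_i}=0$ for any $i$. In this case the inequality $\ip{x}{v_i}\le0$ is vacuous at a
finite or ideal vertex, and is the polar truncation at an ultraideal one.
Properness says that no truncating hyperplane touches the opposite facet in $T$, even at infinity.
This condition is also imposed in \cite{by1}, and it holds for all generalized simplices of \cite{us}
(Proposition~\ref{prop:ush}). It puts no restriction on how truncating hyperplanes meet each other.

We now define the function which appears in the formula. For distinct real numbers
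$\tau=(\tau_0,\dots,\tau_{2r})$ with $\tau_0=0$, and for $\varepsilon>0$, put
\[
C_\varepsilon(\tau)=\frac1{1+\ii\varepsilon\tau_{2r}}
\prod_{k=1}^r\frac{\tau_{2k-1}-\tau_{2k}}{\tau_{2k-1}-\tau_{2k-2}} .
\]
For $1\le p\le 2r-1$ let $\partial_p\tau$ be $\tau$ with $\tau_p$ and $\tau_{p+1}$ deleted.
Consider the sequences $p=(p_1,\dots,p_m)$ of integers with $1\le p_k\le 2(m-k)+1$.
For $k\ge2$ put $\eta_k=0$ if $\lfloor p_k/2\rfloor<\lfloor p_{k-1}/2\rfloor$, and $\eta_k=1$ otherwise.
For $C_k\notin[1,\infty)$ let
\[
L_p(C_1,\dots,C_m)=\int_{0<y_1<\dots<y_m<1}\frac{\dd y_1}{1-C_1y_1^2}
\prod_{k=2}^m\frac{(C_ky_k^2)^{\eta_k}\,\dd y_k}{y_k(1-C_ky_k^2)} .
\]
By partial fractions, $\sqrt{C_1}\,L_p$ is a rational combination of multiple polylogarithms of
weight $m$. For distinct real numbers $t=(t_0,\dots,t_{2m})$ with $t_0=0$, define
\begin{equation}\label{eq:Phi}
\Phi(t)=\lim_{\varepsilon\downarrow0}\sum_p(-1)^{p_1+\dots+p_m-m}
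L_p\bigl(C_\varepsilon(t),\,C_\varepsilon(\partial_{p_1}t),\,\dots,\,
C_\varepsilon(\partial_{p_{m-1}}\cdots\partial_{p_1}t)\bigr).
\end{equation}
The limit exists, and its only role is to choose a side of the cut $[1,\infty)$.

Let $M$ be a real symmetric matrix of order $N$ with at most one negative eigenvalue, and write $M_K$
for its principal submatrix with index set $K$. Assume that all principal minors of $M$ are nonzero, and put
$X=(x_{ij})=M^{-1}$. For a permutation $\sigma$ of $\{1,\dots,N\}$ and $1\le k\le N$, form the matrix
$(x_{\sigma(i)\sigma(j)})_{i,j\le k}$. Let $t_k^\sigma$ be the sum of the entries of its inverse, and let
$B_k^\sigma$ be its determinant after the last column has been replaced by ones. Put $t_0^\sigma=0$.
We call $M$ \emph{generic} if $t_0^\sigma,\dots,t_N^\sigma$ are distinct for every $\sigma$, and the same
holds for every principal submatrix of $M$. This excludes only a proper algebraic subset, since the
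identity matrix is generic. For generic $M$ define $\PP(M)=1$ if $N=0$, and
\begin{align}
\PP(M)&=\frac1{(2\pi)^m\sqrt{\det X}}\sum_\sigma
\frac{B_2^\sigma B_4^\sigma\cdots B_{2m}^\sigma}{B_1^\sigma B_3^\sigma\cdots B_{2m-1}^\sigma}\,
\Phi(t_0^\sigma,\dots,t_{2m}^\sigma) &&\text{if } N=2m>0, \label{eq:Peven}\\
\PP(M)&=\frac12\sum_{K\subsetneq\{1,\dots,N\}}(-1)^{|K|}\,\PP(M_K) &&\text{if $N$ is odd}. \label{eq:Podd}
\end{align}
Here $\sqrt{-1}=\ii$. Note that the $t_k^\sigma$ and $B_k^\sigma$ are rational functions of $M$.
Let $\kappa_n$ be the volume of the unit $n$-sphere.

\begin{thm}\label{thm:main}
Let $T$ be a proper truncated simplex in $\HH^n$, $n\ge2$. If $G$ and $H=G^{-1}$ are generic, then
\begin{equation}\label{eq:main}
\vol(T)=\ii^n\kappa_n\sum_{J}(-1)^{|J|}\,\PP(G_{I\setminus J})\,\PP(H_J),
\end{equation}
where $J$ runs over the subsets of $I$, including the empty set, for which $H_J$ is positive definite.
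If moreover no two truncating hyperplanes meet in $\HH^n$, then
\begin{equation}\label{eq:mild}
\vol(T)=\Re\bigl(\ii^n\kappa_n\PP(G)\bigr).
\end{equation}
For every other proper $T$, the volume is the limit of the right side of \eqref{eq:main} as generic
matrices tend to $G$.
\end{thm}

The matrix $H_J$ is positive definite exactly when the polar hyperplanes of the $v_j$, $j\in J$, have a
common point in $\HH^n$. Formula \eqref{eq:mild} is the analogue of Ushijima's theorem in dimension $n$:
the expression for compact simplices needs no change under mild truncation.

\subsubsection*{The three-dimensional case}

Let $n=3$ and suppose that all $g_{ii}$ are nonzero. Choose square roots $n_i$ of $g_{ii}$, and put
$\tilde g_{ij}=g_{ij}/(n_in_j)$ and $\delta=\ii\sqrt{-\det G}/(n_1n_2n_3n_4)$.
Choose complex numbers $a,b,c,d,e,f$ as solutions $w$ of $w+w^{-1}=-2\tilde g_{ij}$ for
$ij=12,13,23,34,24,14$ respectively. Thus, when $n_1=n_2=1$, we may take $a=e^{\ii A}$ if the first two faces
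meet at the angle $A$, while $a$ is real if they are ultraparallel. Put
\begin{align*}
s&=-\tfrac14\bigl\{(a-a^{-1})(d-d^{-1})+(b-b^{-1})(e-e^{-1})+(c-c^{-1})(f-f^{-1})\bigr\},\\
q&=ad+be+cf+abf+ace+bcd+def+abcdef,
\end{align*}
and let $q'$ be $q$ with all six variables inverted. Define $z_1,z_2\in\mathbb{C}\cup\{\infty\}$ by
\begin{equation}\label{eq:z}
z_1=-\frac{2(s-\delta)}{q}=-\frac{q'}{2(s+\delta)},\qquad
z_2=-\frac{2(s+\delta)}{q}=-\frac{q'}{2(s-\delta)} .
\end{equation}
Since $\delta\ne0$, at least one fraction in each pair is not of the form $0/0$.
Let $\DD(z)=\Im\li(z)+\arg(1-z)\log|z|$ be the Bloch--Wigner function, and put
\begin{align*}
U(z)=\tfrac12\bigl\{&\DD(z)+\DD(abdez)+\DD(acdfz)+\DD(bcefz)\\
&-\DD(-abcz)-\DD(-aefz)-\DD(-bdfz)-\DD(-cdez)\bigr\}.
\end{align*}

\begin{thm}\label{thm:three}
For every proper truncated tetrahedron with all $g_{ii}\ne0$, and for all choices of the roots,
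\begin{equation}\label{eq:three}
\vol(T)=\tfrac12\bigl(U(z_1)-U(z_2)\bigr).
\end{equation}
\end{thm}

No genericity is needed here. If all six dihedral angles are real, then all arguments of $\DD$ lie on the
unit circle, where $\DD=\Im\li$, and \eqref{eq:three} is Theorem~1.1 of \cite{us}.
A different Bloch--Wigner formula, for hyperideal tetrahedra, is in \cite{pw}.
Truncations which are not proper are treated in the Appendix.

\section{Preliminaries}

We use the hyperboloid model $\HH^n=\{x\mid\ip xx=-1,\ x_0>0\}$, where
$\ip xy=-x_0y_0+x_1y_1+\dots+x_ny_n$. Its volume element is $\dd x_1\cdots\dd x_n/x_0$.
The Euclidean norm is written $|x|$, and $[\,\cdot\,]$ is $1$ or $0$ according as the enclosed
statement is true or false.

A matrix is \emph{strongly nonsingular} if all its principal minors are nonzero. We write $M/K$ for the
Schur complement of $M_K$ in $M$, so that $M/K=((M^{-1})_{K^c})^{-1}$. Strong nonsingularity passes to
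$M_K$, $M/K$ and $M^{-1}$. If $M$ is a Gram matrix, then $M/K$ is the Gram matrix of the remaining vectors,
projected orthogonally to those indexed by $K$. For a strongly nonsingular $G$ as above, the spans of
$(v_j)_{j\in J}$ and $(u_i)_{i\notin J}$ are orthogonal complements. Hence one of $H_J$ and $G_{I\setminus J}$
is positive definite and the other has exactly one negative eigenvalue.

For a positive definite matrix $Y$ of order $N$, let $\alpha(Y)$ be the solid angle of the cone spanned by
vectors with Gram matrix $Y$, normalized so that the whole space has angle $1$. We put $\alpha=1$ for $N=0$.
Since $\kappa_{N-1}/\kappa_{N-3}=2\pi/(N-2)$, Schl\"afli's formula for spherical simplices \cite{mi} takes
the following form.

\begin{prop}\label{prop:schlafli}
For $N\ge2$ we have $\dd\alpha(Y)=\sum_{|S|=N-2}\alpha(Y_S)\,\dd\alpha(Y/S)$.
\end{prop}

The function $\DD$ is continuous on the Riemann sphere. Away from $0,1,\infty$ it satisfies
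\begin{equation}\label{eq:dD}
\dd\DD(z)=\eta(z,1-z),\qquad\text{where}\quad
\eta(x,y)=\log|x|\,\dd\arg y-\log|y|\,\dd\arg x
\end{equation}
(see \cite{za}). The form $\eta$ is additive under products in each argument, and $\eta(-1,y)=0$.

We also need the algebra behind the Murakami--Yano formula; see \cite{my}, \cite[Section~5]{us} and
\cite[Section~3]{km}. Let $c_{ij}$ be the cofactors of $\widetilde G=(\tilde g_{ij})$.

\begin{prop}\label{prop:my}
The following are identities of rational functions in $a,\dots,f,\delta$, subject to
$\delta^2=\det\widetilde G$.
\begin{enumerate}
\item[\rm(1)] $qq'=4(s^2-\delta^2)$, and $z_1,z_2$ solve
\[
(1-z)(1-abdez)(1-acdfz)(1-bcefz)=(1+abcz)(1+aefz)(1+bdfz)(1+cdez).
\]
\item[\rm(2)] With $\varphi(z)=(1+abcz)(1+aefz)$ and $\psi(z)=(1-abdez)(1-acdfz)$,
\[
\lambda_a:=\frac{\varphi(z_2)\psi(z_1)}{\varphi(z_1)\psi(z_2)}
=\frac{2c_{34}-\delta(a-a^{-1})}{2c_{34}+\delta(a-a^{-1})}.
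\]
\end{enumerate}
For a compact tetrahedron, with all $n_i>0$ and $a=e^{\ii A}$, we have $\lambda_a=e^{2l}$, where $l$ is the
length of the edge with dihedral angle $A$. The same holds for $\lambda_b,\dots,\lambda_f$, which are defined by
permuting the faces.
\end{prop}

\section{An inclusion--exclusion theorem for truncated simplices}

By \cite[Theorem~3.2]{us}, the Gram matrix of a generalized simplex in the sense of that paper has positive
off-diagonal cofactors. As $\det G<0$, this means that the entries $h_{ij}$ of $H$ are negative for $i\neq j$.

\begin{prop}\label{prop:ush}
If $h_{ij}<0$ for all $i\ne j$, then $T$ is proper.
\end{prop}

\begin{proof}
By the Perron--Frobenius theorem the least eigenvalue of $H$, which is negative, has an eigenvector $y$ with
positive entries. Then $\sum y_kv_k$ is an interior point of $\widehat T$. A nonzero $x\in\widehat T$ with
$\ip x{u_i}=0$ has the form $\sum_{k\ne i}y_kv_k$ with $y_k\ge0$, and so $\ip x{v_i}<0$.
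\end{proof}

The definitions of $\widehat T$ and of properness are unchanged when the $u_i$ and the $v_i$ are exchanged.
If $u_k$ is not null, the space $u_k^\perp$ has the basis $(v_i)_{i\ne k}$, and the corresponding normals are the
projections of the $u_i$, $i\neq k$. If $u_k$ is spacelike, these data define a truncated simplex of dimension $n-1$.
We denote its cone by $\widehat T'$.

\begin{lem}\label{lem:facet}
Let $G$ be strongly nonsingular. Then $T$ is compact. If $T$ is proper and $u_k$ is spacelike, then
$\widehat T\cap u_k^\perp=\widehat T'$, and this truncated simplex is proper.
The same holds with the roles of $u$ and $v$ exchanged.
\end{lem}

\begin{proof}
Let $x\in\widehat T$ be null, and put $K=\{i\mid\ip x{u_i}=0\}$. By \eqref{eq:norm}, $\ip x{v_j}=0$ for all
$j\notin K$. So $x$ lies both in the span of $(u_i)_{i\in K}$ and in its orthogonal complement. Since $G_K$ is
nonsingular, $x=0$. Thus $T$ is compact.

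Let $T$ be proper and $u_k$ spacelike. Choose $x\in T$ maximizing $\ip x{u_k}$, and put
$K=\{i\mid\ip x{u_i}=0\}$ and $J=\{j\mid\ip x{v_j}=0\}$. By properness $K\cap J=\emptyset$.
Hence $(u_i)_{i\in K}$ and $(v_j)_{j\in J}$ span orthogonal subspaces of the Euclidean space $x^\perp$, and
together these vectors are linearly independent.

Suppose that $\gamma=-\ip x{u_k}>0$. Then $k\notin K$, and the Lagrange multiplier rule gives
\[
u_k=\gamma x+\sum_{i\in K}\alpha_iu_i+w,\qquad w=\sum_{j\in J}\beta_jv_j,\qquad\alpha_i,\beta_j\ge0 .
\]
Pairing with $w$ gives $\ip ww=\ip{u_k}w\le0$. As $w\in x^\perp$, we get $w=0$.
Pairing with $v_i$ for $i\in K$ gives $\alpha_i=\gamma\ip x{v_i}\le0$, so $\alpha_i=0$.
Hence $u_k=\gamma x$ is timelike, a contradiction.

Therefore $k\in K$. By the linear independence above, we can move $x$ inside $u_k^\perp$ so that all the other
inequalities become strict. In particular $\widehat T'$ has interior points. Now
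$\widehat T\cap u_k^\perp=\widehat T'\cap\{\ip\cdot{v_k}\le0\}$. By properness $\ip\cdot{v_k}$ has no zero on the
convex set $\widehat T'\setminus\{0\}$, and it is negative somewhere on that set. So
$\widehat T\cap u_k^\perp=\widehat T'$, and $\widehat T'$ inherits properness from $\widehat T$.
\end{proof}

\begin{thm}\label{thm:ie}
Let $T$ be proper and $G$ strongly nonsingular. For $x$ outside the hyperplanes $u_i^\perp$ and $v_i^\perp$,
\begin{equation}\label{eq:ie}
[x\in\widehat T]=\sum_{J:\,H_J>0}(-1)^{|J|}\prod_{i\notin J}[\ip x{u_i}<0]\prod_{j\in J}[\ip x{v_j}>0].
\end{equation}
\end{thm}

\begin{proof}
We use induction on $n\ge0$. For $n=0$ the vector $v_1$ is a positive multiple of the timelike vector $u_1$,
only $J=\emptyset$ occurs, and the claim is clear.

Let $n\ge1$. We first check that the $2n+2$ hyperplanes are distinct. For $i\ne j$ the vectors $u_i$ and $v_j$
are orthogonal and not null, so they are not parallel. Suppose that $u_k$ is parallel to $v_k$. By properness and
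Lemma~\ref{lem:facet} it is timelike. The remaining $u_i$ and $v_i$ then lie in the Euclidean space $u_k^\perp$.
By \eqref{eq:norm} the projection to $u_k^\perp$ of an interior point of $\widehat T$ has negative square norm,
which is absurd.

Both sides of \eqref{eq:ie} equal $1$ in the interior of $\widehat T$. So it suffices to compare their jumps at a
point $x$ which lies on exactly one hyperplane. We always cross towards the negative side.

Across $u_k^\perp$ the right side jumps by
\[
\sum_{J\not\ni k,\ H_J>0}(-1)^{|J|}\prod_{i\notin J\cup\{k\}}[\ip x{u_i}<0]\prod_{j\in J}[\ip x{v_j}>0].
\]
If $u_k$ is spacelike, this is $[x\in\widehat T']$ by Lemma~\ref{lem:facet} and induction, and that is the jump of
the left side. If $u_k$ is timelike, every $J\not\ni k$ occurs, and the sum equals
$\prod_{i\ne k}([\ip x{u_i}<0]-[\ip x{v_i}>0])$. This is nonzero only if $\ip x{u_i}\ip x{v_i}>0$ for all $i\ne k$.
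By \eqref{eq:norm} that is impossible in the Euclidean space $u_k^\perp$. The left side does not jump either,
because $\widehat T\cap u_k^\perp=\{0\}$.

Across $v_k^\perp$ the terms with $k\in J$ disappear. If $v_k$ is timelike, there are no such terms, and neither side
jumps. If $v_k$ is spacelike, then $H_{J'\cup\{k\}}>0$ if and only if $(H/\{k\})_{J'}>0$. So the jump of the right side
is the right side of \eqref{eq:ie} for the truncated simplex in $v_k^\perp$, and we conclude as before.
\end{proof}

Ideal vertices will be handled by the next lemma.

\begin{lem}\label{lem:cont}
Let $n\ge2$. Properness is an open condition on the basis $(u_i)$, and $\vol(T)$ is continuous on the set of
proper bases.
\end{lem}

\begin{proof}
Fix a proper basis. Interior points of $\widehat T$ persist under small perturbations. By compactness of the unit
sphere there is $\gamma>0$ such that, for all nearby bases,
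$\max(|\ip x{u_i}|,|\ip x{v_i}|)\ge\gamma|x|$ for all $x\in\widehat T$ and all $i$. This proves openness.

On $T$ the nonnegative products $\ip x{u_i}\ip x{v_i}$ have sum $1$. So for each $x\in T$ there is $K\subset I$ such
that $|\ip xw|\le1/(\gamma|x|)$ for $w=u_i$ $(i\in K)$ and for $w=v_j$ $(j\notin K)$. These vectors span the sum of a
subspace of $\mathbb{E}^{1,n}$ and its orthogonal complement, which has dimension at least $n$. For each $K$ choose $n$
of them which are independent at the fixed basis. They remain uniformly independent nearby.
Hence every $x\in T$ lies within Euclidean distance $O(1/|x|)$ of one of $2^{n+1}$ lines.

It follows that the part of $T$ with $R\le x_0\le2R$ has volume $O(R^{-1}\cdot R\cdot R^{1-n})$, uniformly for nearby
bases. Summing over $R=2^k$ shows that the tails are uniformly small. On bounded sets the indicator functions converge
almost everywhere, and continuity follows.
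\end{proof}

\section{Schl\"afli's differential formula and the complex solid angle}

Let $\Sg$ be the Siegel half-space of complex symmetric matrices, of a given order $N$, with positive definite imaginary
part. It is convex. Every $Z\in\Sg$ is strongly nonsingular, and $Z_S$, $Z/S$ and $-Z^{-1}$ again have positive definite
imaginary part. Let $\sqrt{\det(-\ii Z)}$ be the branch which is positive for $Z=\ii Y$, $Y>0$. Define a complex measure on
$\mathbb{R}^N$ and a holomorphic function on $\Sg$ by
\[
\mu_Z=\sqrt{\det(-\ii Z)}\;e^{\pi\ii\,x^\tr Zx}\,\dd x,\qquad\Omega(Z)=\mu_Z(\mathbb{R}_{>0}^N).
\]
For $Z=\ii Y$ this is a Gaussian probability measure, and $\Omega(\ii Y)=\alpha(Y)$. A holomorphic identity holds on $\Sg$
as soon as it holds at the points $\ii Y$. In this way we obtain
\begin{gather}
\Omega(Z\oplus Z')=\Omega(Z)\Omega(Z'),\qquad\Omega(-\overline Z)=\overline{\Omega(Z)},\qquad
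\Omega(\zeta Y)=\alpha(Y)\quad(\Im\zeta>0),\label{eq:basic}\\
\mu_Z\{x\mid Wx>0\}=\Omega\bigl((WZ^{-1}W^\tr)^{-1}\bigr),\label{eq:wedge}\\
\dd\Omega(Z)=\sum_{|S|=N-2}\Omega(Z_S)\,\dd\Omega(Z/S).\label{eq:sch}
\end{gather}
In \eqref{eq:wedge}, $W$ is a real matrix with independent rows, and the inequality is meant in each coordinate.
For $N=1$ we have $\Omega=1/2$. For $N=2$, differentiating an arccosine gives
\begin{equation}\label{eq:two}
\dd\Omega(Z)=\frac1{2\pi\,\ii\sqrt{\det(-\ii Z)}}
\Bigl\{-\dd Z_{12}+\frac{Z_{12}}2\Bigl(\frac{\dd Z_{11}}{Z_{11}}+\frac{\dd Z_{22}}{Z_{22}}\Bigr)\Bigr\}.
\end{equation}

\begin{lem}\label{lem:ext}
The function $\Omega$ extends holomorphically to a neighbourhood of each strongly nonsingular point of the closure of $\Sg$.
\end{lem}

\begin{proof}
By \eqref{eq:two}, \eqref{eq:sch} and induction on $N$, the form $\dd\Omega$ extends holomorphically to a small ball around
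the point. The extension is closed, since it is closed on a nonempty open subset. It therefore has a primitive on the ball.
The intersection of the ball with $\Sg$ is connected, so a suitable primitive agrees with $\Omega$ there.
\end{proof}

Thus $\Omega$ is defined at every real strongly nonsingular symmetric matrix. At a positive definite matrix it equals
$\alpha$, and in particular it is real. The aim of this section is the following result.

\begin{thm}\label{thm:closed}
For every generic real symmetric matrix $M$ with at most one negative eigenvalue, $\PP(M)=\Omega(M^{-1})$.
\end{thm}

We first evaluate the integrals that will occur. Let $t=(t_0,\dots,t_{2m})$ be distinct real numbers with $t_0=0$, and let
$\Im\xi>0$. For a subsequence $\tau=(\tau_0,\dots,\tau_{2r})$ of $t$ with $\tau_0=0$, put
\[
W_\tau=\prod_{k=1}^r\frac{(s_k-\tau_{2k-2})(\xi-\tau_{2k})}{(s_k-\tau_{2k})(\xi-\tau_{2k-2})},\qquad
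C_\tau=\frac{\xi}{\xi-\tau_{2r}}\prod_{k=1}^r\frac{\tau_{2k-1}-\tau_{2k}}{\tau_{2k-1}-\tau_{2k-2}} .
\]
For $\xi=\ii/\varepsilon$ we have $C_\tau=C_\varepsilon(\tau)$. For $\nu\in\{\frac12,\frac32,\dots\}$ and $0\le j\le r$ define
\[
F_\tau(\nu,j)=\int W_\tau^{\,\nu}\;\prod_{k\le j}\dd\log\frac{s_k-\tau_{2k-2}}{s_k-\tau_{2k-1}}\;
\prod_{k>j}\dd\log\frac{s_k-\tau_{2k}}{s_k-\tau_{2k-1}} .
\]
This is an iterated integral, in which $s_1,\dots,s_r$ lie in this order on the segment from $0$ to $\xi$. The branch of
$W_\tau^{\,\nu}$ is the one equal to $1$ when all $s_k=\xi$. For $r=0$ we put $F_\tau=1$.

\begin{lem}\label{lem:diff}
We have
\[
F_t(\tfrac12,m)=2^m\sum_p(-1)^{p_1+\dots+p_m-m}
L_p\bigl(C_t,\,C_{\partial_{p_1}t},\,\dots,\,C_{\partial_{p_{m-1}}\cdots\partial_{p_1}t}\bigr).
\]
\end{lem}

\begin{proof}
The numbers $C_\tau$ with $r\geq1$ are never real, so both sides are holomorphic for $\Im\xi>0$. We may therefore assume that
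$|\xi|$ is small. Then $|C_\tau|<1/2$ and $|W_\tau|\le2|s_1/\xi|$. Hence $F_\tau(\nu,j)=O(2^\nu)$, and all the series below
converge absolutely.

In the definition of $F_\tau$, the $k$th form of the second kind is the $k$th form of the first kind multiplied by
\[
\frac{(\tau_{2k-1}-\tau_{2k})(s_k-\tau_{2k-2})}{(\tau_{2k-1}-\tau_{2k-2})(s_k-\tau_{2k})}.
\]
The product of these factors over all $k$ is $C_\tau W_\tau$. Thus
\begin{equation}\label{eq:shift}
F_\tau(\nu,0)=C_\tau F_\tau(\nu+1,r).
\end{equation}

The difference of the two kinds of $j$th form is the differential of $\log W_\tau$ with respect to $s_j$. So in
$F_\tau(\nu,j)-F_\tau(\nu,j-1)$ we can integrate over $s_j$. We obtain $W_\tau^{\,\nu}/\nu$, taken between the limits
$s_{j-1}$ and $s_{j+1}$, where $s_0=0$ and $s_{r+1}=\xi$. At the upper limit $W_\tau$ becomes $W_{\partial_{2j-1}\tau}$.
At the lower limit it becomes $W_{\partial_{2j-2}\tau}$ if $j>1$, and it vanishes if $j=1$. In both cases the remaining forms
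are those of the shortened sequence, and exactly $j-1$ of them are of the first kind. Hence
\begin{equation}\label{eq:step}
F_\tau(\nu,j)-F_\tau(\nu,j-1)=\frac1\nu\sum_{p\ge1,\ \lfloor p/2\rfloor=j-1}(-1)^{p-1}F_{\partial_p\tau}(\nu,\lfloor p/2\rfloor).
\end{equation}

Use \eqref{eq:step} until $j=0$, then use \eqref{eq:shift}, and repeat. The remainder tends to zero, and we get
\[
F_\tau(\nu,j)=\sum_{p=1}^{2r-1}\sum_{\nu'}(-1)^{p-1}\frac{C_\tau^{\,\nu'-\nu}}{\nu'}\,F_{\partial_p\tau}(\nu',\lfloor p/2\rfloor).
\]
Here $\nu'$ runs over $\nu,\nu+1,\dots$ if $\lfloor p/2\rfloor<j$, and over $\nu+1,\nu+2,\dots$ otherwise.
Apply this $m$ times, and write $C_k$ for $C_\tau$ with $\tau=\partial_{p_{k-1}}\cdots\partial_{p_1}t$. The result is
\[
F_t(\tfrac12,m)=\sum_p(-1)^{p_1+\dots+p_m-m}\sum_{\nu_1\ge1/2,\ \nu_k\ge\nu_{k-1}+\eta_k}
\frac{C_1^{\nu_1-1/2}C_2^{\nu_2-\nu_1}\cdots C_m^{\nu_m-\nu_{m-1}}}{\nu_1\nu_2\cdots\nu_m}.
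\]
Expanding the integrand of $L_p$ in geometric series shows that the inner sum is $2^mL_p(C_1,\dots,C_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Integrate the identity $\prod_i[x_i<0]=\prod_i(1-[x_i>0])$, valid almost everywhere, against the even measure $\mu_Z$.
By \eqref{eq:wedge} and Lemma~\ref{lem:ext} we get $\Omega(M^{-1})=\sum_K(-1)^{|K|}\Omega(M_K^{-1})$.
For odd $N$ this is the recursion \eqref{eq:Podd}. So we may assume that $N=2m>0$.

Let $X=M^{-1}$, let $\one$ be the column vector of ones, and put
\[
Z(\xi)=X-\xi^{-1}\one\one^\tr\qquad(\Im\xi>0),\qquad t_S=\one^\tr X_S^{-1}\one .
\]
Then $Z(\xi)$ lies in the closure of $\Sg$, and $\det Z(\xi)_S=(1-t_S/\xi)\det X_S\ne0$. So Lemma~\ref{lem:ext} applies.
For $\xi=\ii\rho$ with $\rho>0$, dominated convergence shows that $\Omega(Z(\xi)_S)$ is still given by its defining integral.
The modulus of the integrand is $O(\rho^{-1/2})\exp(-\pi(\sum x_i)^2/\rho)$ as $\rho\to0$. Hence
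\begin{equation}\label{eq:init}
\Omega(Z(\ii\rho)_S)=O(\rho^{(|S|-1)/2})\longrightarrow0\qquad\text{for }|S|\ge2 .
\end{equation}

Fix $\sigma$ and drop it from the notation. Put $S_k=\{\sigma(1),\dots,\sigma(k)\}$, so that $t_k=t_{S_k}$, and put
$\Delta_k=\det X_{S_k}$. Let $d_k=\Delta_k/\Delta_{k-1}$ and $e_k=B_k/\Delta_{k-1}$. These are the $k$th pivot, and the $k$th entry
of the transformed vector $\one$, in Gaussian elimination on $X$ in the order $\sigma$. In particular
$t_k-t_{k-1}=e_k^2/d_k$. With $S=S_{2k-2}$ we have
\[
Z(\xi)_{S_{2k}}/S=\begin{pmatrix}x'&y'\\y'&z'\end{pmatrix}+w\begin{pmatrix}b_1^2&b_1b_2\\b_1b_2&b_2^2\end{pmatrix},
\qquad w=\frac1{t_{2k-2}-\xi},
\]
where the first matrix is $X_{S_{2k}}/S$, and $x'=d_{2k-1}$, $b_1=e_{2k-1}$, $b_2-y'b_1/x'=e_{2k}$.
For this matrix the expression in braces in \eqref{eq:two} equals
\[
\frac{\dd w}2\Bigl\{\frac{b_1(y'b_1-x'b_2)}{x'+wb_1^2}+\frac{b_2(y'b_2-z'b_1)}{z'+wb_2^2}\Bigr\}.
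\]
The two summands are exchanged when $\sigma(2k-1)$ and $\sigma(2k)$ are exchanged. The first one, with its factor $\dd w/2$, is
\[
-\frac{e_{2k-1}e_{2k}\,\dd\xi}{2(\xi-t_{2k-2})(\xi-t_{2k-1})}
=\frac{B_{2k}}{2B_{2k-1}}\,\dd\log\frac{\xi-t_{2k-2}}{\xi-t_{2k-1}} .
\]
Therefore $\dd\Omega(Z(\xi)_{S_{2k}}/S)$ is the sum, over the two orders of the new indices, of the forms
\[
\omega_k=\frac{B_{2k}}{4\pi B_{2k-1}\,\delta_k(\xi)}\,\dd\log\frac{\xi-t_{2k-2}}{\xi-t_{2k-1}},\qquad
\delta_k(\xi)=\ii\sqrt{\det\bigl(-\ii Z(\xi)_{S_{2k}}/S_{2k-2}\bigr)} .
\]
Here $\delta_k^2$ is a constant multiple of $(\xi-t_{2k})/(\xi-t_{2k-2})$, and $\prod_k\delta_k=\ii^m\sqrt{\det(-\ii Z(\xi))}$.
In particular $\prod_k\delta_k(\xi)/\delta_k(s_k)=W_t^{1/2}$.

Now integrate \eqref{eq:sch} $m$ times along the imaginary axis, starting from \eqref{eq:init}. For $\xi=\ii/\varepsilon$ we obtain
\begin{align*}
\Omega(X+\ii\varepsilon\one\one^\tr)
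&=\sum_\sigma\int\omega_1(s_1)\cdots\omega_m(s_m)\\
&=\frac1{(4\pi)^m\,\ii^m\sqrt{\det(-\ii Z(\xi))}}\sum_\sigma
\frac{B_2B_4\cdots B_{2m}}{B_1B_3\cdots B_{2m-1}}\,F_t(\tfrac12,m).
\end{align*}
Let $\varepsilon\downarrow0$. The left side tends to $\Omega(X)$. The forms $\omega_k$ are regular at $\xi=\infty$, so each
$F_t(\frac12,m)$ has a limit. By Lemma~\ref{lem:diff} this limit is $2^m\Phi(t)$. If $X$ has $\iota\le1$ negative eigenvalues, then
\[
\sqrt{\det(-\ii Z(\xi))}\longrightarrow e^{-\pi\ii(N-2\iota)/4}|\det X|^{1/2},
\]
so $\ii^m\sqrt{\det(-\ii Z(\xi))}$ tends to $\ii^\iota|\det X|^{1/2}=\sqrt{\det X}$. This gives \eqref{eq:Peven}.
\end{proof}

From now on we write $\PP(M)=\Omega(M^{-1})$ for all real strongly nonsingular $M$ with at most one negative eigenvalue.
This is the continuous extension of the function defined in the Introduction.

\section{Proof of the volume formulae}

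Let $Q_\varepsilon=\operatorname{diag}(-1,1,\dots,1)+\ii\varepsilon\,\mathrm{Id}\in\Sg$. For $R\subset\mathbb{E}^{1,n}$ put
$\mu(R)=\lim_{\varepsilon\downarrow0}\mu_{Q_\varepsilon}(R)$ whenever the limit exists. This is finitely additive, and it is
invariant under $x\mapsto-x$.

\begin{lem}\label{lem:mu}
\begin{enumerate}
\item[\rm(1)] If $w_1,\dots,w_k$ have a strongly nonsingular Gram matrix $M$, then
\[
\mu\{x\mid\ip x{w_j}<0\text{ for all }j\}=\PP(M).
\]
\item[\rm(2)] If $\widehat R$ is the cone over a compact polytope $R\subset\HH^n$, then $\vol(R)=\ii^n\kappa_n\,\mu(\widehat R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:wedge} and Lemma~\ref{lem:ext}. For (2), write $x=ry$ with $y\in R$, so that
$\dd x=r^n\,\dd r\,\dd\!\vol(y)$. Since $\kappa_n=2\pi^{(n+1)/2}/\Gamma(\frac{n+1}2)$, integration over $r$ gives
\[
\mu_{Q_\varepsilon}(\widehat R)=\frac{\sqrt{\det(-\ii Q_\varepsilon)}}{\kappa_n}
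\int_R(\ii+\varepsilon|y|^2)^{-(n+1)/2}\,\dd\!\vol(y).
\]
The limit is $e^{-\pi\ii(n-1)/4}e^{-\pi\ii(n+1)/4}\vol(R)/\kappa_n=\ii^{-n}\vol(R)/\kappa_n$.
\end{proof}

For strongly nonsingular $G$ of signature $(n,1)$, put
\[
\mathcal A(G)=\sum_{J:\,H_J>0}(-1)^{|J|}\,\PP(G_{I\setminus J})\,\PP(H_J).
\]

\subsubsection*{Proof of Theorem~\ref{thm:main}}

Let $T$ be proper and $G$ strongly nonsingular, and apply $\mu$ to \eqref{eq:ie}. The cone indexed by $J$ has the outward normals
$u_i$ $(i\notin J)$ and $-v_j$ $(j\in J)$. Their Gram matrix is $G_{I\setminus J}\oplus H_J$. By Lemma~\ref{lem:mu} and
\eqref{eq:basic},
\begin{equation}\label{eq:A}
\vol(T)=\ii^n\kappa_n\,\mathcal A(G).
\end{equation}
This holds for all $n\ge1$. Together with Theorem~\ref{thm:closed} it is \eqref{eq:main}. The last assertion of the theorem follows
from Lemma~\ref{lem:cont}.

Suppose that no two truncating hyperplanes meet. Then only $J=\emptyset$ and the sets $J=\{j\}$ with $v_j$ spacelike occur.
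By Lemma~\ref{lem:facet}, the facet $T_j=T\cap v_j^\perp$ is a proper truncated simplex with Gram matrix $G_{I\setminus\{j\}}$.
All its vertices are timelike, because no $H_{\{j,k\}}$ is positive definite. So \eqref{eq:A} gives
$\vol(T_j)=\ii^{n-1}\kappa_{n-1}\PP(G_{I\setminus\{j\}})$. Substituting this, we find
\[
\ii^n\kappa_n\PP(G)=\vol(T)+\ii\,\frac{\kappa_n}{2\kappa_{n-1}}\sum_j\vol(T_j),
\]
and the real part is \eqref{eq:mild}. \hfill$\square$

\subsubsection*{Proof of Theorem~\ref{thm:three}}

For $Z\in\Sg$ of order four and $|J|=2$, put $\ell_J=2\pi\Omega(Z_J)$ and $\theta_J=2\pi\Omega(Z/J)$. Define
\[
\mathcal V(Z)=2\pi^2\,\Im\Omega(Z)-\frac12\sum_{|J|=2}\Re\ell_J\,\Im\theta_J .
\]
The sum plays the role of the corrections in \cite{km,by1}. By Lemma~\ref{lem:ext}, $\mathcal V$ extends continuously to the strongly
nonsingular boundary points. Formula \eqref{eq:sch} reads $\dd\Omega=(4\pi^2)^{-1}\sum_J\ell_J\,\dd\theta_J$, so
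\begin{equation}\label{eq:dV}
\dd\mathcal V=\frac12\sum_{|J|=2}\bigl(\Im\ell_J\,\dd\Re\theta_J-\Im\theta_J\,\dd\Re\ell_J\bigr).
\end{equation}

We first show that, for every strongly nonsingular $G$ of signature $(3,1)$,
\begin{equation}\label{eq:VA}
\mathcal V(H)=2\pi^2\,\Im\mathcal A(G).
\end{equation}
The number $\theta_J$ is real unless $H_J>0$. If $H_J>0$, then $\ell_J$ is real, $\PP(H_J)=(\pi-\ell_J)/2\pi$, and both vertices in $J$
are spacelike. By \eqref{eq:Podd}, $\PP(G_{I\setminus\{j\}})=(\sum_{J\ni j}\theta_J-\pi)/4\pi$. The terms of $\mathcal A(G)$ with $|J|=3$ are
real. Collecting the terms with $|J|=0,1,2$ gives
\[
\Im\mathcal A(G)=\Im\Omega(H)+\sum_{|J|=2,\ H_J>0}\Bigl(-\frac1{4\pi}+\frac{\pi-\ell_J}{4\pi^2}\Bigr)\Im\theta_J ,
\]
which is \eqref{eq:VA}. By \eqref{eq:A} and $\kappa_3=2\pi^2$, we conclude that $\mathcal V(H)=\vol(T)$ when $T$ is proper.

Next we extend the right side of \eqref{eq:three} to $\Sg$, by using $Z^{-1}$ in place of $G$. The principal minors of $Z^{-1}$ do not
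vanish and $\Sg$ is convex. So any choice of $n_i,a,\dots,f$ at one strongly nonsingular boundary point extends holomorphically to $\Sg$,
and across all such points. Put
\[
\delta=\bigl(n_1n_2n_3n_4\sqrt{\det(-\ii Z)}\bigr)^{-1}.
\]
At real points of signature $(3,1)$ this agrees with the earlier definition. By \eqref{eq:z}, the function
$\mathcal U=\frac12(U(z_1)-U(z_2))$ is continuous.

Outside a proper analytic subset, none of the sixteen arguments of $\DD$ is $0$, $1$ or $\infty$. There we apply \eqref{eq:dD} and expand
$\eta$ in its first argument. The terms $\eta(z_k,\cdot)$ cancel by Proposition~\ref{prop:my}(1), and what remains is
\begin{equation}\label{eq:dU}
\dd\mathcal U=\tfrac14\bigl(\eta(a,\lambda_a)+\dots+\eta(f,\lambda_f)\bigr).
\end{equation}

Consider the boundary points which come from compact tetrahedra, and let $J$ be the edge belonging to $a$. There $\theta_J$ is the
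dihedral angle, and $\ell_J=-\ii l$ by Lemma~\ref{lem:mu} in dimension one. For the standard choice of roots,
Proposition~\ref{prop:my} gives $(a,\lambda_a)=(e^{\ii\theta_J},e^{2\ii\ell_J})$. Any other choice is reached by inverting some of
$a,\dots,f$, and by changing the sign of some $n_i$ together with the signs of $\delta$ and of the three variables attached to the $i$th face.
By Proposition~\ref{prop:my}(2), these operations can only replace $(a,\lambda_a)$ by $(a^{-1},\lambda_a^{-1})$ or by $(-a,\lambda_a)$.
The resulting relations are holomorphic and hold on an open set of real points, so they hold throughout $\Sg$. In every case
\[
\eta(a,\lambda_a)=\eta(e^{\ii\theta_J},e^{2\ii\ell_J})=2\bigl(\Im\ell_J\,\dd\Re\theta_J-\Im\theta_J\,\dd\Re\ell_J\bigr),
\]
and likewise for the other five edges. Comparing \eqref{eq:dV} with \eqref{eq:dU}, we see that $\mathcal U-\mathcal V$ is constant on the
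complement of a proper analytic subset, which is connected and dense. By continuity it is constant on $\Sg$ and at the strongly nonsingular
boundary points.

To find the constant, let a regular compact tetrahedron shrink to a point. Then $\mathcal V=\vol(T)\to0$ and $\delta\to0$. For any choice of
roots $s$ tends to a sum of three terms $\pm8/9$, which is not zero. By Proposition~\ref{prop:my}(1) the limit of $q$ is not zero either.
So $z_1$ and $z_2$ have the same limit, and $\mathcal U\to0$. Therefore
\begin{equation}\label{eq:UV}
\mathcal U=\mathcal V .
\end{equation}

This proves \eqref{eq:three} when $G$ is strongly nonsingular. A general $G$ with all $g_{ii}\ne0$ is a limit of such matrices, and the
chosen roots are limits of roots for them. The theorem follows from Lemma~\ref{lem:cont} and the continuity of $z_1$, $z_2$ and $\DD$.
\hfill$\square$

\medskip\noindent{\bf Remarks.}
\begin{enumerate}
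\item A right-angled hexagon is a truncated triangle with three spacelike vertices, and no $J$ with $|J|=2$ occurs for it.
By \eqref{eq:Podd}, formula \eqref{eq:A} collapses to $-4\pi\cdot(-\frac14)=\pi$, as it should.
\item The Lambert cube with three essential angles $\pi/3$ has $a=c=f=\ii$, $b=e=e^{\pi\ii/3}$ and $d\approx1.72208$.
Formula \eqref{eq:three} gives $0.3244$ to four places, in agreement with \cite[Table~1]{km}.
\item The weights in \eqref{eq:main} are at most $\lfloor(n+1)/2\rfloor$. From dimension seven on, the classical polylogarithms
$\operatorname{Li}_k$ do not suffice even for orthoschemes; see \cite[Section~1.3]{ru}.
\end{enumerate}

\appendix
\section{Further generalization: when the truncation is not proper}

Let $G$ be any strongly nonsingular matrix of signature $(n,1)$. For $\epsilon\in\{\pm1\}^I$ put
\[
T_\epsilon=\{x\in\HH^n\mid\epsilon_i\ip x{u_i}\le0,\ \epsilon_i\ip x{v_i}\le0\text{ for all }i\},\qquad
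V(G)=\sum_\epsilon\Bigl(\prod_i\epsilon_i\Bigr)\vol(T_\epsilon).
\]
Each $T_\epsilon$ is compact by Lemma~\ref{lem:facet}. The first part of the next theorem says what our formulae compute when no
hypothesis is made. The second gives the true volume with the same function $\PP$, at the cost of listing the faces.

\begin{thm}\label{thm:improper}
\begin{enumerate}
\item[\rm(1)] If $n$ is odd, then $\Re(\ii^n\kappa_n\mathcal A(G))=V(G)$. For $n=3$ the right side of \eqref{eq:three} also equals $V(G)$.
\item[\rm(2)] Let $R\subset\HH^n$ be a compact simple polytope, and let $o\in\HH^n$. For a nonempty face $F$ of $R$, including $R$ itself,
let $M_F$ be the Gram matrix of $o$ and the outward normals of the facets containing $F$. Then
\[
\vol(R)=\ii^n\kappa_n\sum_F(-1)^{\dim F}\,\PP(M_F).
\]
This applies to every $T$ with interior points, proper or not, for which all minors of $G$ are nonzero.
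\end{enumerate}
\end{thm}

\begin{proof}
(1) Consider
\[
\chi(x)=\prod_{i\in I}\bigl([\ip x{u_i}<0]-[\ip x{v_i}>0]\bigr).
\]
Products of this type are familiar as kernels of indefinite theta series \cite{abmp}. Off the hyperplanes, $\chi$ is an even function, it
vanishes outside the light cone by \eqref{eq:norm}, and on $\HH^n$ it is the signed sum of the indicator functions of the $T_\epsilon$.
Expanding the product and using Lemma~\ref{lem:mu}, we get
\[
2\,\ii^{-n}V(G)/\kappa_n=\mathcal A+\mathcal B,
\]
where $\mathcal A=\mathcal A(G)$, and $\mathcal B$ is the corresponding sum over the sets $J$ with $G_{I\setminus J}>0$.

For a positive definite form the function $\chi$ vanishes almost everywhere, again by \eqref{eq:norm}. Its Gaussian integral shows that
\[
\sum_{J\subset I}(-1)^{|J|}\,\Omega(Z/J)\,\Omega(-Z_J^{-1})=0
\]
for $Z=\ii Y$, and hence on all of $\Sg$. Let $Z\to H$. By \eqref{eq:basic} the terms become
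$(-1)^{|J|}\PP(G_{I\setminus J})\overline{\PP(H_J)}$. The second factor is real for the terms of $\mathcal A$, and the first is real for the
terms of $\mathcal B$. So $\mathcal A+\overline{\mathcal B}=0$, and
$V(G)=\ii^{n+1}\kappa_n\Im\mathcal A=\Re(\ii^n\kappa_n\mathcal A)$. The statement for $n=3$ follows from \eqref{eq:VA} and \eqref{eq:UV}.

(2) The Brianchon--Gram identity (see \cite{sh}) states that the indicator function of a convex polytope in affine space is the sum, over its
nonempty faces $F$, of $(-1)^{\dim F}$ times the indicator function of the supporting cone at $F$. Apply it in the affine space
$\ip xo=-1$, and take cones from the origin. The normals at $F$ are independent and span a spacelike subspace, while $o$ is timelike.
So $M_F$ is strongly nonsingular, and Lemma~\ref{lem:mu} gives the formula.

Finally, the determinant of any $n+1$ of the vectors $u_i,v_j$ in the basis $(v_i)$ is a minor of $G$, up to sign. If all minors are nonzero,
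at most $n$ of the hyperplanes pass through a point, and $T$ is simple.
\end{proof}

In odd dimensions $n\ge3$, properness cannot be omitted from Theorems~\ref{thm:main} and~\ref{thm:three}. Indeed, choose a generic basis in
which $v_1$ is spacelike and $v_2,\dots,v_{n+1}$ are points of $\HH^n$ lying on both sides of $v_1^\perp$. At an interior point of their convex
hull lying on $v_1^\perp$, only the inequalities for $u_1$ and $v_1$ are equalities. Hence $T$ and $T_{(-1,1,\dots,1)}$ both have positive volume.
The second is the truncated simplex obtained by changing the sign of $u_1$, and this change reverses the sign of $V(G)$. So the formulae fail for
at least one of the two.

For $n=3$ the sum \eqref{eq:Peven} has $72$ terms, whereas \eqref{eq:three} has sixteen and needs no limit at ideal vertices.
We have not found such a compression in higher dimensions.

\begin{pbm}
For odd $n\ge5$, find a symmetric volume formula which avoids the sum over all orderings of the vertices.
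\end{pbm}

\end{document}
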